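# A Short Proof of Equilibrium Selection with Implicit Incentives and Misspecified Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echenique and Li (2025) characterize the Berk–Nash equilibria of a career-concerns model in which society misjudges an agent's ability, derive their comparative statics, and show that Bayesian learning selects the stable ones. We give short, self-contained proofs of all three results. The first two follow from the sign of one scalar function. The third follows from the sample mean of the data and one exponential martingale. It needs no Laplace expansion, no differential equation, and no theorem from stochastic approximation.

## 1 Introduction

We study the model of Echenique and Li (2025, henceforth EL). Society holds a fixed, wrong belief about an agent's ability and learns how productive the agent's effort is. What it learns determines how closely the agent is assessed, and assessment determines effort.

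Consider a new hire whom her firm overrates. Her output disappoints, so the firm concludes that her effort is unproductive and appraises her less closely. She then works less, and an even lower productivity is needed to explain the same disappointment.

EL's Theorems 1 and 2 describe where this loop can come to rest and how the rest points move. Their Theorem 4 shows that learning selects exactly the stable rest points. Most of the work lies in that last result. Its proof uses a Laplace expansion of the posterior, a planar differential equation, the limit set and attractor theorems of Benaïm (1999), and a modification of the nonconvergence proofs of Pemantle (1990) and Murooka and Yamamoto (2023).

We prove all three theorems directly. Three observations shorten the learning argument.

1. The sample mean of the data obeys an exact scalar recursion under every prior. Tracking it in place of the posterior mode removes the correction terms.
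2. The optimal assessment under any belief is a weighted average of the optimal assessments under point beliefs. Hence the evaluator acts as if the sample mean were the truth, up to an error $O(n^{-1/2})$.
3. With Gaussian noise, this crude bound already excludes unstable equilibria. The sharper estimates that EL need for this step can be skipped.

The only outside results we use are textbook facts, chiefly about martingales. We make explicit two nondegeneracy conditions that EL's proofs use and their primitive assumptions imply. Section 5 shows that the results as stated can fail without them.

## 2 Model

### 2.1 Setup

An evaluator chooses an assessment intensity $h\in[0,1]$. An agent with productivity $\beta$ responds with the effort $a(h,\beta)$ that maximizes $h\,r(a,\beta)-c(a)$. Effective effort is $R(h,\beta)=r(a(h,\beta),\beta)$, and the outcome is
$$X=\mu^*+R(h,\beta^*)+\epsilon/\sqrt h,\qquad \epsilon\sim N(0,1).$$

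Society is certain that mean ability is $\hat\mu$, where $\Delta:=\hat\mu-\mu^*\neq0$. It entertains productivities in $B=[\underline\beta,\overline\beta]$, where $0<\underline\beta<\beta^*<\overline\beta$. We write $\tilde x$ for the projection of $x\in\mathbb R$ onto $B$.

At productivity $\beta$, the evaluator's payoff is $W(h,\beta)=v_{\mathrm E}(a(h,\beta),\beta)-\kappa(h)$, with unique maximizer $h(\beta)$. The payoff is continuous, and smooth for $h\in(0,1)$.

### 2.2 Equilibrium

Under the assessment $h(\beta)$, the productivity that minimizes Kullback–Leibler divergence is
$$\tilde\psi(\beta)=\arg\min_{x\in B}\,\bigl|\Delta+R(h(\beta),x)-R(h(\beta),\beta^*)\bigr|.$$
We identify a Berk–Nash *equilibrium* with its belief, a fixed point of $\tilde\psi$. It is *self-confirming* if the minimum is zero.

### 2.3 Example

Let $r=\beta a$, $c=a^2/2$, $v_{\mathrm E}=r-c$, and $\kappa=h^2/2$. Then $R=h\beta^2$ and $h(\beta)=\beta^2/(1+\beta^2)$. If $\beta^*=\sqrt7$, $\Delta=3$, and $\underline\beta<1$, the equilibria are $\underline\beta$, $1$, and $\sqrt3$. The middle one is unstable in the sense defined next.

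## 3 Results

### 3.1 Preliminaries

The first assumption is contained in EL's Assumption 1. The second is their strict crossing assumption.

**Assumption 1.** $R$ and $h(\cdot)$ are smooth and defined for all $\beta\ge0$. The map $R$ vanishes at $h=0$, is strictly increasing in $\beta$ for $h>0$, and has strictly increasing differences. The map $h(\cdot)$ is strictly increasing, with $h(0)=0$ and $h(\beta)<1$.

**Assumption 2.** Near each of its zeros, the function $x\mapsto\tilde\psi(\tilde x)-x$ on $\mathbb R$ is strictly positive on one side and strictly negative on the other.

These zeros are the equilibria. An equilibrium is *stable* (locally asymptotically stable, in EL's terms) if the sign changes from positive to negative, and *unstable* otherwise. Working on $\mathbb R$ gives a meaning to crossing at an endpoint of $B$. As in EL, such a crossing is stable.

**Assumption 3.** For all $\beta\in B$:

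(i) $R_\beta(h,\beta)>0$ for $h\in(0,1)$;

(ii) $h(\beta)$ is the only zero of $W_h(\cdot,\beta)$ in $(0,1)$, and $W_{hh}(h(\beta),\beta)<0$.

These are the two nondegeneracy conditions. We use them only for the rate in Theorem 1 and in Section 4.

### 3.2 Main results

**Theorem 1** (EL, Theorem 1). *Let Assumptions 1 and 2 hold.*

*Part A. If $\Delta<0$:*

*(i) there is exactly one equilibrium $\hat\beta$, and it is stable;*

*(ii) $\hat\beta>\beta^*$;*

*(iii) for small $|\Delta|$ it is self-confirming, and $\hat\beta-\beta^*=O(|\Delta|)$ under Assumption 3(i).*

*Part B. If $\Delta>0$:*

*(i) the number of equilibria is finite and odd, and they alternate between stable and unstable, the highest being stable;*

*(ii) all of them lie below $\beta^*$;*

*(iii) all but possibly the lowest are self-confirming. If $\underline\beta$ is small enough, given $\Delta$, then the lowest is $\underline\beta$ and is not self-confirming.*

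For finite nonempty sets of reals, an increase in the *weak set order* means that the minimum and the maximum both weakly increase.

**Theorem 2** (EL, Theorem 2). *Suppose that $|\Delta|$ increases with its sign unchanged, or that $h(\beta)$ strictly decreases at every $\beta>0$. Let Assumptions 1 and 2 hold before and after. Then the set of distortions $|\hat\beta-\beta^*|$ at stable equilibria increases in the weak set order. The old and new sets of self-confirming equilibria are disjoint.*

The change need not be small.

### 3.3 Proofs

Define
$$D(\beta)=R(h(\beta),\beta^*)-R(h(\beta),\beta).$$
By Assumption 1, $D$ is continuous, vanishes at $0$ and $\beta^*$, is nonnegative between them, and is strictly decreasing on $[\beta^*,\infty)$.

The expression inside the absolute value defining $\tilde\psi(\beta)$ is strictly increasing in $x$ and equals $\Delta-D(\beta)$ at $x=\beta$. So the minimizer lies above $\beta$ exactly when $D(\beta)>\Delta$ and $\beta<\overline\beta$. It lies below $\beta$ exactly when $D(\beta)<\Delta$ and $\beta>\underline\beta$. Hence:

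> $(\ast)$ The self-confirming equilibria are the solutions of $D=\Delta$ in $B$. The only other equilibria are $\underline\beta$, when $D(\underline\beta)<\Delta$, and $\overline\beta$, when $D(\overline\beta)>\Delta$.

**Proof of Theorem 1.** The function in Assumption 2 is continuous by the maximum theorem. It is positive to the left of $B$ and negative to the right, and its zeros are isolated sign changes. So the equilibria are finite and odd in number, they alternate in type, and the lowest and highest are stable.

*Case A: $\Delta<0$.* Here $D>\Delta$ up to $\beta^*$, and $D$ strictly decreases afterward. By $(\ast)$, the only equilibrium is the solution of $D=\Delta$ in $(\beta^*,\overline\beta]$, or $\overline\beta$ if there is none. A solution exists when $|\Delta|\le|D(\overline\beta)|$, and then
$$|\Delta|=R(h(\hat\beta),\hat\beta)-R(h(\hat\beta),\beta^*)\ge(\hat\beta-\beta^*)\min_{h(B)\times B}R_\beta .$$

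*Case B: $\Delta>0$.* Here $D<\Delta$ on $[\beta^*,\overline\beta]$. By $(\ast)$, all equilibria lie below $\beta^*$, and only $\underline\beta$ can fail to be self-confirming. Since $D(0)=0$, we have $D(\underline\beta)<\Delta$ for all small $\underline\beta$. The last claim then follows from $(\ast)$. ∎

**Proof of Theorem 2.** By $(\ast)$ and continuity, the lowest and highest equilibria are
$$\min\bigl(\{\beta\in B:D(\beta)\le\Delta\}\cup\{\overline\beta\}\bigr)\quad\text{and}\quad\max\bigl(\{\beta\in B:D(\beta)\ge\Delta\}\cup\{\underline\beta\}\bigr).$$
Both are stable, so it suffices to track these two.

If $\Delta>0$, either change strictly lowers $D-\Delta$ on $[\underline\beta,\beta^*)$; for the change in $h(\cdot)$, this is increasing differences. On $[\beta^*,\overline\beta]$, the function stays negative. So both extreme equilibria weakly fall, away from $\beta^*$.

If $\Delta<0$, either change strictly raises $D-\Delta$ on $(\beta^*,\overline\beta]$ and leaves it positive on $[\underline\beta,\beta^*]$. So the equilibrium weakly rises. In both cases, no zero of $D-\Delta$ remains a zero. ∎

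## 4 Learning foundation

Society starts from a prior $p_0$ on $B$ whose density lies between two positive constants. This covers EL's smooth positive densities. In period $n$, the evaluator chooses $h_n$ to maximize $\int W(h,\beta)\,dp_{n-1}$, and society observes
$$X_n=\mu^*+R(h_n,\beta^*)+\epsilon_n/\sqrt{h_n}.$$
Given the history $\mathcal F_{n-1}$, the shock $\epsilon_n$ is standard normal. Society forms $p_n$ by Bayes' rule, taking $X_n$ to be $N(\hat\mu+R(h_n,\beta),1/h_n)$.

**Assumption 4** (EL's Assumption 5). $R(h,\beta)=g_1(\beta)g_2(h)+g_3(h)$, with $g_1$ and $g_2$ strictly increasing and positive for $\beta>0$ and $h\in(0,1)$.

**Theorem 3** (EL, Theorem 4). *Let Assumptions 1–4 hold.*

*(i) Almost surely, $p_n$ converges weakly to the point mass at a stable equilibrium.*

*(ii) Each stable equilibrium $b$ is the limit with positive probability. For every $\alpha\in(0,1)$ there are $\rho,\eta>0$ such that this probability is at least $1-\alpha$ under every prior with $p_0(|\beta-b|<\rho)\ge1-\eta$.*

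**Proof overview.** Section 4.1 shows that assessment nearly depends on the sample mean alone. Section 4.2 then shows that the sample mean converges, that it avoids unstable equilibria, and that stable equilibria retain concentrated beliefs.

We use the following standard facts (see Williams, 1991).

**Fact 1.** (a) A nonnegative martingale that starts at $1$ ever exceeds $x$ with probability at most $1/x$. (b) An $L^2$-bounded martingale converges almost surely and in $L^2$. (c) For $E\in\mathcal F_\infty$, $\mathbb P(E\mid\mathcal F_n)\to\mathbf 1_E$ in $L^2$.

If each $\sigma_k$ is $\mathcal F_{k-1}$-measurable, the normal moment generating function shows that $\exp\sum_{k\le n}(\sigma_k\epsilon_k-\sigma_k^2/2)$ is a martingale with mean one. We call it the *exponential martingale* with coefficients $\sigma_k$.

### 4.1 Preliminaries

Following EL, we take $g_1(\beta)$ as the parameter. Since $g_1'=R_\beta/g_2>0$, this is a smooth increasing change of variable on $B$ with a smooth inverse. It preserves equilibria, stability, Assumption 3, and the condition on the prior. So let $g_1(\beta)=\beta$, and define
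$$y(h)=\beta^*-\frac{\Delta}{g_2(h)},\qquad \psi(\beta)=y(h(\beta)),\qquad I_n=h_n\,g_2(h_n)^2 .$$
Then $\tilde\psi(\beta)$ is the projection of $\psi(\beta)$ onto $B$. The function $y$ is Lipschitz on $H:=[h(\underline\beta),h(\overline\beta)]\subset(0,1)$.

The rescaled outcome
$$Y_n:=\frac{X_n-\hat\mu-g_3(h_n)}{g_2(h_n)}=y(h_n)+\frac{\epsilon_n}{\sqrt{I_n}}$$
is perceived as $N(\beta,1/I_n)$. Let
$$T_n=\sum_{i\le n}I_i,\qquad m_n=\frac1{T_n}\sum_{i\le n}I_iY_i,\qquad M_n=\sum_{i\le n}\sqrt{I_i}\,\epsilon_i .$$
Note that $I_n$ and $T_n$ are $\mathcal F_{n-1}$-measurable. Bayes' rule gives
$$p_n(d\beta)\propto e^{-T_n(\beta-m_n)^2/2}\,p_0(d\beta).\tag{1}$$

**Lemma 1.** *There is a constant $C$ such that, for every belief $p$ on $B$, every optimal assessment $t$ under $p$ lies in $H$ and satisfies*
$$-C\int(x-\beta)^+\,dp\;\le\;t-h(x)\;\le\;C\int(\beta-x)^+\,dp\qquad\text{for all }x\in B.$$

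*Proof.* Write $W_h(t,\beta)=w(t,\beta)\,(h(\beta)-t)$, where $w(t,\beta)$ is the average of $-W_{hh}(\cdot,\beta)$ between $t$ and $h(\beta)$. The function $w$ is continuous. By Assumption 3(ii), it is positive at $t=h(\beta)$ and never zero, so it is positive on $(0,1)\times B$.

Expected payoff therefore rises to the left of $H$ and falls to its right. So an optimal $t$ lies in $H$, and its first-order condition reads
$$t-h(x)=\frac{\int w(t,\beta)\,(h(\beta)-h(x))\,dp}{\int w(t,\beta)\,dp}.$$
The bounds follow because $w$ lies between positive constants on $H\times B$, and $h(\cdot)$ is increasing and Lipschitz. ∎

In particular, $I_n$ and $T_n/n$ lie between two positive constants $\underline I$ and $\overline I$.

**Lemma 2.** *There is a constant $C$, depending on the prior, such that after every history of length $n\ge1$,*
$$\int|\beta-\tilde m_n|\,dp_n\le\frac C{\sqrt n}\qquad\text{and}\qquad|y(h_{n+1})-\psi(\tilde m_n)|\le\frac C{\sqrt n}.$$

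*Proof.* Let $z=|\beta-\tilde m_n|$. At the cost of a constant factor, we may take $p_0$ uniform in (1). The density on $B$ is then proportional to
$$e^{-T_nz^2/2}\cdot e^{-T_n|m_n-\tilde m_n|\,z}.$$
The second factor is nonincreasing in $z$, so dropping it can only raise the mean of $z$. Since $B$ contains an interval of length $\ell=(\overline\beta-\underline\beta)/2$ with endpoint $\tilde m_n$, that mean is at most
$$\frac{2\int_0^\infty z\,e^{-T_nz^2/2}\,dz}{\int_0^\ell e^{-T_nz^2/2}\,dz}=O(T_n^{-1/2}).$$
The second bound follows from the first and Lemma 1 with $x=\tilde m_n$. ∎

Finally, fix $\gamma,K>0$ and a stopping time $\tau$. Apply Fact 1(a) to the exponential martingale with coefficients $2\gamma\sqrt{I_k}$, started at $\tau$. On $\{\tau<\infty\}$, this gives
$$\mathbb P\bigl(M_n-M_\tau\le\gamma(T_n-T_\tau)+K\text{ for all }n\ge\tau\mid\mathcal F_\tau\bigr)\ge1-e^{-2\gamma K}.\tag{2}$$
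The same holds for $-M$. Taking $\tau=0$, $K\to\infty$, and then $\gamma\to0$ shows that $M_n/T_n\to0$ almost surely.

### 4.2 Proof of Theorem 3

**Step 1. Beliefs converge to an equilibrium.** Fix a path on which $M_n/T_n\to0$, and let
$$z_n=m_n-\frac{M_n}{T_n}=\frac1{T_n}\sum_{i\le n}I_i\,y(h_i),\qquad F(z)=\psi(\tilde z)-z .$$
The sequence $z_n$ is bounded. By Lemma 2,
$$z_{n+1}-z_n=\frac{I_{n+1}}{T_{n+1}}\bigl(y(h_{n+1})-z_n\bigr)=\frac{I_{n+1}}{T_{n+1}}\bigl(F(z_n)+o(1)\bigr).$$
If $F(z)=0$, then $\tilde z$ is an equilibrium, and it determines $z=\psi(\tilde z)$. So $F$ has finitely many zeros.

Suppose that $\liminf z_n<\limsup z_n$, and choose $x$ strictly between them with $F(x)\ne0$. The steps tend to zero, so $z_n$ crosses $x$ infinitely often in both directions, from points that approach $x$. But every late step taken near $x$ has the sign of $F(x)$, a contradiction.

Thus $z_n$ and $m_n$ converge to some $z$, and $y(h_n)\to\psi(\tilde z)$. Since $z_n$ is a weighted average of the $y(h_i)$ and $T_n\to\infty$, we get $z=\psi(\tilde z)$. So $\tilde z$ is an equilibrium, and $p_n\to\delta_{\tilde z}$ by Lemma 2.

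**Step 2. The limit is stable.** Let $b$ be unstable. Then $b$ is interior and $\psi=\tilde\psi$ near $b$. So $(x-b)(\psi(x)-x)\ge0$ on an open interval $U\subset B$ around $b$. Beliefs converge to $\delta_b$ only if $m_n\to b$. It therefore suffices to show, for each $N$, that
$$E=\{m_n\to b,\text{ and }m_n\in U\text{ for all }n\ge N\}$$
has probability zero.

The sample mean obeys
$$m_{k+1}-m_k=\frac{I_{k+1}}{T_{k+1}}\bigl(y(h_{k+1})-m_k\bigr)+\frac{\sqrt{I_{k+1}}}{T_{k+1}}\,\epsilon_{k+1}.$$
Let $s_k=1$ if $m_k\ge b$ and $s_k=-1$ otherwise, and put $\sigma_{k+1}=s_k\sqrt{I_{k+1}}/T_{k+1}$. When $m_k\in U$, we have $s_k(\psi(m_k)-m_k)\ge0$. Lemma 2 then gives, for a constant $C_0$,
$$|m_{k+1}-b|\ge s_k(m_{k+1}-b)\ge|m_k-b|-C_0k^{-3/2}+\sigma_{k+1}\epsilon_{k+1}.\tag{3}$$

Define
$$Z_n=\sqrt n\sum_{k>n}\sigma_k\epsilon_k,\qquad V_n=n\sum_{k>n}\sigma_k^2 .$$
Since $k|\sigma_k|$ lies between positive constants, there are constants with $0<c_1\le V_n\le C_1$ on every path. The series defining $Z_n$ converges by Fact 1(b). Summing (3) over $k\ge n\ge N$ shows that $Z_n\le C_2$ on $E$, for a constant $C_2$. Choose $\lambda>0$ with $\lambda C_2-\lambda^2c_1/2\le-\log2$. Then
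$$L_n:=\exp(\lambda Z_n-\lambda^2V_n/2)\le\tfrac12\quad\text{on }E,\text{ for all }n\ge N.$$

On the other hand, $L_n$ is the limit of the exponential martingale with coefficients $\lambda\sqrt n\,\sigma_k$, started at date $n$. The square of this martingale is at most $e^{\lambda^2C_1}$ times the exponential martingale with doubled coefficients. By Fact 1(b),
$$\mathbb E[L_n\mid\mathcal F_n]=1\qquad\text{and}\qquad\mathbb E[L_n^2]\le e^{\lambda^2C_1}.$$
The Cauchy–Schwarz inequality and Fact 1(c) now yield
$$\mathbb P(E)=\mathbb E\bigl[\mathbb P(E\mid\mathcal F_n)\,L_n\bigr]=\mathbb E[\mathbf 1_EL_n]+o(1)\le\tfrac12\mathbb P(E)+o(1).$$
Hence $\mathbb P(E)=0$. This proves Part (i).

**Step 3. Concentrated priors.** If $\Delta<0$, the equilibrium is unique and Part (ii) follows from Step 1. Let $\Delta>0$, so that $y$ and $\psi$ are increasing. Fix a stable $b$. We show that, under a concentrated prior, the limit exceeds $b$ with probability at most $\alpha/2$. The mirror-image argument handles limits below $b$. We may assume $b<\overline\beta$.

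*Constants.* By stability, for small $\rho>0$ we have $b+3\rho<\overline\beta$ and $\psi(x)<x$ on $(b,b+3\rho]$. By compactness, there are $\gamma>0$ and a grid $b+\rho=x_0<\dots<x_J=b+3\rho$ with
$$\psi(x_j)+2\gamma\le x_{j-1}\qquad(1\le j\le J).$$
In particular, $\psi(x_0)+2\gamma\le x_0$. Write $Q_n(x)=p_n(\beta>x)$. By Lemma 1, there is $q\in(0,1)$ such that, for $x\in B$,
$$Q_n(x)\le q\quad\Longrightarrow\quad y(h_{n+1})\le\psi(x)+\gamma.\tag{4}$$
Choose $K$ with $e^{-2\gamma K}=\alpha/4$, and set $\Lambda=e^{K(\overline\beta-\underline\beta)}$. Then choose $\theta,\eta\in(0,1)$ with
$$\frac{\Lambda\theta}{1-\theta}\le q,\qquad\frac{\Lambda\eta}{1-\eta}\le q\,\theta^J .$$
None of these constants depends on the prior.

*A likelihood bound.* Call a date $s$ *quiet* if $M_n-M_s\le\gamma(T_n-T_s)+K$ for all $n\ge s$. Suppose that:

- $s$ is quiet and $n\ge s$;
- $Q_i(x)\le q$ for $s\le i<n$;
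- $u<v$ and $(u+v)/2\ge\psi(x)+2\gamma$.

Take $\beta,\beta'\in B$ with $u<\beta'\le v<\beta$. By (4), the log likelihood ratio of $\beta$ to $\beta'$ over dates $s+1,\dots,n$ is
$$(\beta-\beta')\sum_{i=s+1}^nI_i\Bigl(Y_i-\frac{\beta+\beta'}2\Bigr)\le(\beta-\beta')\bigl(M_n-M_s-\gamma(T_n-T_s)\bigr)\le\log\Lambda .$$
So the odds of $(v,\overline\beta]$ against $(u,v]$ grow by a factor of at most $\Lambda$, and
$$Q_n(v)\le\frac{\Lambda\,Q_s(v)}{Q_s(u)-Q_s(v)}.\tag{5}$$

*Two applications.* Suppose that $p_0(|\beta-b|<\rho)\ge1-\eta$. Let $\tau$ be the first date $n\ge0$ with $Q_n(x_0)>q$. By (2), with probability at least $1-\alpha/2$, date $0$ is quiet and $\tau$ is either infinite or quiet. We claim that $Q_n(x_J)\le q$ for all large $n$ on this event.

The claim is immediate if $\tau=\infty$. Otherwise, (5) with $(s,x,u,v)=(0,x_0,b-\rho,x_J)$ gives
$$Q_\tau(x_J)\le\frac{\Lambda\eta}{1-\eta}\le q\,\theta^J<\theta^JQ_\tau(x_0).$$
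So some $j\ge1$ has $Q_\tau(x_j)\le\theta\,Q_\tau(x_{j-1})$. Now apply (5) with $(s,x,u,v)=(\tau,x_j,x_{j-1},x_j)$. By induction on $n\ge\tau$,
$$Q_n(x_j)\le\frac{\Lambda\theta}{1-\theta}\le q,$$
which proves the claim.

Since $q<1$, the limit from Step 1 is at most $x_J$. There is no equilibrium in $(b,x_J]$, so the limit is at most $b$.

**Step 4. Arbitrary priors.** Take $\rho$ and $\eta$ from Step 3 with $\alpha=1/2$. For large $n$, Lemma 2 and Markov's inequality give $p_n(|\beta-b|<\rho)\ge1-\eta$ whenever $|m_n-b|<\rho/2$. The latter event has positive probability, because $m_n$ is a nondegenerate normal variable given $\mathcal F_{n-1}$. On that event, Step 3 applied with $p_n$ as the prior gives convergence to $b$ with conditional probability at least $1/2$. ∎

## 5 Discussion

**Nondegeneracy.** EL do not list Assumption 3 in their theorem statements, but their proofs rely on it. They use part (i) for the $O(|\Delta|)$ rate and when they give $g_1(\beta)$ a smooth prior density. They use part (ii) in their Lemma 1, to turn an error in the first-order condition into an error of the same order in assessment.

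Both parts hold under the primitive conditions of their Appendix A.1. There, $R_\beta>0$, $W$ is strictly concave in $h$, and $W_{h\beta}>0$ at $h(\beta)$. Differentiating $W_h(h(\beta),\beta)=0$ then shows that $W_{hh}\ne0$ at $h(\beta)$.

**Why it is needed.** In the primitives of Section 2.3, replace $\beta$ by $1+(\beta-1)^3$, and let $\beta^*=1$ and $\Delta<0$. Assumptions 1 and 2 hold, but $|D(\beta)|$ has order $|\beta-1|^3$ near $1$. So $\hat\beta-\beta^*$ has order $|\Delta|^{1/3}$, and the rate in Theorem 1 fails without part (i). Appendix A shows that Theorem 3 fails without part (ii).

## 6 Related literature

**Misspecified Bayesian learning.** The solution concept is due to Esponda and Pouzo (2016), who build on Berk (1966). The model and the three theorems are EL's. So are the change of variable and, under a uniform prior, the recursion for $m_n$. The function $-D$ appears in their appendix, and our Lemma 2 is a counterpart of their Lemma 1(i).

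Heidhues, Kőszegi, and Strack (2021) prove convergence through a one-dimensional statistic of the posterior. They use stochastic approximation, as do Esponda, Pouzo, and Yamamoto (2021) and Murooka and Yamamoto (2023). Frick, Iijima, and Ishii (2023) obtain local stability from martingale bounds on likelihood ratios. Step 3 is in that spirit, and its grid makes the bound uniform over concentrated priors on an interval.

**Stochastic approximation.** The crossing argument in Step 1 is classical; see Hill, Lane, and Sudderth (1980) and Pemantle (2007, Section 2.4). Step 2 borrows two ideas from the literature on unstable points: comparing the remaining noise with the remaining error, and concluding with a zero–one law (Pemantle, 1990, 2007; Brandière and Duflo, 1996; Tarrès, 2000).

Raimond and Tarrès (2023) prove nonconvergence for general noise when the errors in the drift are square summable. The $O(n^{-1/2})$ bound of Lemma 2 just misses that condition. The exponential martingale covers this borderline case for Gaussian noise, which is why we need no expansion of the posterior.

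**Comparative statics.** EL derive Theorem 2 from the correspondence principle (Echenique, 2002). We use formulas for the extreme fixed points, in the manner of Milgrom and Roberts (1994).

## Appendix A. A flat objective

This example is not used in the proofs above. Start from Section 2.3, where $b=1$ is unstable. Let $e(s)=\exp(-1/s)$ for $s>0$ and $e(s)=0$ otherwise, and set
$$\varphi(u,v)=e\bigl((v-u)^3\bigr)-e\bigl((u-v)^3\bigr)+e(-u)\,e(v-u)-e(u)\,e(u-v).$$
This function is smooth, satisfies $\varphi(-u,-v)=-\varphi(u,v)$, and has the sign of $v-u$.

Since $a(\cdot,\beta)$ is invertible, we can change $v_{\mathrm E}$ so that
$$W_h(t,\beta)=\varphi\bigl(t-h(b),\,h(\beta)-h(b)\bigr)\qquad\text{for }\beta\in B,$$
returning to the original payoff outside $B$ by a smooth cutoff in $\beta$. The maps $a$, $R$, and $h(\cdot)$ are unchanged, so only Assumption 3(ii) fails. We still have $h_n\in H$, so (1), (2), and the first bound of Lemma 2 remain valid. We use the variables of Section 4.1.

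Suppose that $n$ is large and $|m_n-b|\le n^{-1/3}$. Put $v=h(\beta)-h(b)$. Since $h'>0$ on $B$, (1) gives constants $c,C>0$ with
$$p_n(v\le-n^{-1/3})\ge\exp(-Cn^{1/3}),\qquad p_n(v\ge n^{-1/5})\le\exp(-cn^{3/5}).$$
For $u\ge n^{-1/2}$, the first and last terms of $\varphi$ then give
$$\int\varphi(u,v)\,dp_n\le\exp(-n^{3/5})+\exp(-cn^{3/5})-\exp\bigl(-n^{1/2}-(C+1)n^{1/3}\bigr)<0 .$$
Symmetrically, the integral is positive for $u\le-n^{-1/2}$. Hence $|h_{n+1}-h(b)|\le n^{-1/2}$, and $y(h_{n+1})-b=O(n^{-1/2})$.

Now fix a large $N$. Consider the event that $|m_N-b|\le1/N$ and $|M_n-M_N|\le n^{3/5}$ for all $n\ge N$. Apply (2) with $\gamma=n^{-2/5}/(2\overline I)$ and $K=n^{3/5}/2$. Given $\mathcal F_N$, the $n$th inequality fails with probability at most $2\exp(-n^{1/5}/(2\overline I))$. These bounds sum to less than one, so the event has positive probability.

On this event, the identity
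$$T_n(m_n-b)=T_N(m_N-b)+\sum_{i=N+1}^nI_i\,(y(h_i)-b)+M_n-M_N$$
shows by induction that $|m_n-b|\le C'n^{-2/5}\le n^{-1/3}$ for all $n\ge N$, with $C'$ independent of $N$. So beliefs converge to the unstable equilibrium with positive probability.
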